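\documentclass[12pt]{article}

\begin{document}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{coroll}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{lemma}{Lemma}
\title{Laplacian neighbours without a connection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

We give a short proof of Kock's theorem that the Laplace operator of a
Riemannian manifold is determined by mirror images of ``Laplacian
neighbours''. The proof starts from the original metric definitions.
It needs no geodesic coordinates, no Levi-Civita connection and no
exponential map.

\section*{Introduction}
In Synthetic Differential Geometry (SDG) \cite{SDG}, a manifold $M$
has neighbour relations $\sim_k$. We write $M_{(k)}$ for the set of
pairs $x\sim_k y$, and ${\cal M}_k(x)$ for the set of $k$-neighbours
of $x$. In $R^n$, the relation $x\sim_k y$ means $y-x\in D_k(n)$, that
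is, all products of $k+1$ coordinates of $y-x$ are zero. We put
$D=D_1(1)$ and $D_2=D_2(1)$. A Riemannian metric is a square-distance
function $g:M_{(2)}\to R$.

Kock \cite{Laplace} singled out a set ${\cal M}_L(x)\subseteq {\cal
M}_2(x)$ of {\em Laplacian neighbours} of $x$. His main theorem says
that for each $f:{\cal M}_L(x)\to R$, there is exactly one number $L$
with
$$f(z)+f(z')-2f(x)=L\cdot g(x,z)\quad\mbox{for all }z\in{\cal M}_L(x),$$
where $z'$ is the mirror image of $z$ in $x$. The number $nL$, with
$n=\dim M$, is the Laplacian of $f$ at $x$.

The proof in \cite{Laplace} uses the existence of geodesic
coordinates, and calculates affine combinations, geodesics and
orthogonal projections exactly in such coordinates. Kock gave a
simpler proof in \cite{Harmonic}, Theorem 10. There he starts from the
Levi-Civita connection, forms its $\log$-$\exp$ bijection, shows that
$\log$ preserves square length, and defines both ${\cal M}_L(x)$ and
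$z'$ anew by transport from the tangent space. (The subject is also
treated in the book \cite{SGM}, Chapter 8; our comparison is with the
two articles.)

Both proofs thus begin by getting the second order terms of the
geometry under control. Our point is that this step can be left out.
All that is needed about the projection and the mirror image of $z$ is
their Euclidean value, up to {\em unspecified} terms quadratic in $z$.
Both values can be read off, in any chart, from the single fact that
the gradient of square distance is $2(y-a)$ plus higher terms (Lemma
\ref{grad}). The same fact gives existence and uniqueness of mirror
images, so we need not import these from \cite{Levi-Civita}.

Several ingredients are Kock's and are reproved here: the Weil algebra
of dimension $n+2$ and the test vectors $e_i$, $e_i+e_j$
(\cite{Laplace}, Propositions 4 and 5), and the observation that a
quadratic perturbation does not affect the Laplacian condition
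(\cite{Harmonic}, Lemma 6). What we add is that this observation,
applied directly to the metric definitions, makes the connection
superfluous.

\medskip

Sections 1 and 2 contain the definitions and the entire proof. The
rest consists of applications. Section 3 identifies $nL$ with the
Laplace-Beltrami operator and recovers the characterization of
harmonic functions as those which are affine on ${\cal M}_L(x)$.
Section 4 recovers the characterization of conformal maps.

\section{Preliminaries}
The number line $R$ is a commutative algebra over the rationals ${\bf
Q}$. We assume the Kock-Lawvere axiom scheme \cite{SDG}, ``KL'' for
short: if ${\bf Q}[Z_1,\ldots,Z_n]/{\cal A}$ is a Weil algebra, then
every $R$-valued function on the zero set of ${\cal A}$ in $R^n$ is
given by a polynomial over $R$, unique modulo ${\cal A}$.

In a chart, the metric has the form $g(a,y)=w^TG(a)w$, where $w=y-a$
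and $G(a)$ is symmetric. It is positive definite: $G(a)=B^TB$ for some
invertible $B$, and $u^TG(a)u$ is invertible when the vector $u$ is
{\em proper}, i.e.\ has an invertible coordinate. The symmetric
extension of $g$ to $M_{(3)}$ is
\begin{equation}
\overline g(a,y)=w^TG(a)w+\frac12\,w^T(D_wG)(a)\,w ,
\label{ext}\end{equation}
with $D_w$ the directional derivative. (By KL, any extension adds a
cubic form $T_a(w)$ to $w^TG(a)w$. Interchanging $a$ and $y$ replaces
this form by $w^T(D_wG)(a)w-T_a(w)$, so symmetry is equivalent to
(\ref{ext}).)

The following definitions are those of \cite{Laplace}. Let $z\sim_2x$
and $s\in R$. The {\em affine combination} $z_s$ of $x$ and $z$, with
weights $1-s$ and $s$, is the point $y$ with $y\sim_2x$ and $y\sim_2z$
which is critical for
\begin{equation}
(1-s)\,\overline g(x,-)+s\,\overline g(z,-),
\label{crit}\end{equation}
meaning that this function is constant on ${\cal M}_1(y)$. The {\em
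mirror image} of $z$ in $x$ is $z'=z_{-1}$.

For a tangent $t:D\to M$ at $x$, the number $\langle t,t\rangle$ is
defined by $d_1d_2\langle t,t\rangle=-\frac12g(t(d_1),t(d_2))$ for all
$d_1,d_2\in D$. If $t$ is proper (i.e.\ $t(d)=x+du$ in a chart, with
$u$ proper), the {\em scalar component} $\alpha$ of $z$ along $t$ is
defined by
\begin{equation}
d\,\alpha\,\langle t,t\rangle=\frac12\Big(g(x,z)-\overline
g(t(d),z)\Big)\quad\mbox{for all }d\in D.
\label{sca}\end{equation}
The {\em orthogonal projection} of $z$ on $t$ is $proj_t(z)=\overline
t(\alpha)$, where $\overline t:D_2\to M$ is the geodesic prolongation
of $t$. The only property of $\overline t$ that we use is that it
extends $t$; any other extension would serve equally well.

\begin{defn} A point $z\sim_2x$ is a {\em Laplacian neighbour} of $x$,
written $z\sim_Lx$ or $z\in{\cal M}_L(x)$, if $g(x,z)=n\cdot
g(x,proj_t(z))$ for all proper tangents $t$ at $x$.
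\end{defn}

Now fix $x$, and take any chart around it. After a translation and a
linear change of coordinates, $x=0$ and $G(0)$ is the unit matrix
${\bf 1}$. We call such a chart {\em normalized}; nothing is required
of the derivatives of $G$. We write $\bullet$ for the dot product, so
that $g(0,z)=z\bullet z=|z|^2$.

For $z\in D_2(n)$, let $I\subseteq R$ be the ideal generated by the
coordinates of $z$. Congruences of vectors are understood
coordinatewise. Since $I^3=0$, we have the rule
\begin{equation}
\begin{array}{c}
\mbox{if $q\equiv0$ mod $I$ and $p\equiv q$ mod $I^2$,}\\
\mbox{then $p\in D_2(n)$ and $p_ip_j=q_iq_j$ for all $i,j$.}
\end{array}
\label{rule}\end{equation}

\begin{lemma} There is a polynomial map $\Phi:R^n\times R^n\to R^n$,
with no terms of degree $<2$, such that
$$\overline g(a,y+v)-\overline g(a,y)=2\,\big(y-a+\Phi(a,y)\big)\bullet v$$
whenever $a\sim_20$, $y\sim_2a$ and $v\sim_10$.
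\label{grad}\end{lemma}

{\bf Proof.} On $D_2(n)$, the entries of $G$ and their partial
derivatives are polynomials, by KL. As $G(0)={\bf 1}$, formula
(\ref{ext}) becomes $\overline g(a,y)=|y-a|^2+P(a,y)$, where $P$ is a
polynomial with no terms of degree $<3$. Let $\Phi$ be half the
gradient of $P$ with respect to $y$.

\section{Laplacian neighbours}
We work in a normalized chart at $x$, and apply Lemma \ref{grad}
twice: first to projections, then to affine combinations.

\begin{prop} The set ${\cal M}_L(x)$ equals
$$D_L(n):=\{z\in D_2(n)\mid z_iz_j=\delta_{ij}|z|^2/n\mbox{ for all }i,j\}.$$
\label{DL}\end{prop}

{\bf Proof.} Let $z\in D_2(n)$, and let $t(d)=du$ be proper. Since
$g(d_1u,d_2u)=-2d_1d_2|u|^2$, we have $\langle t,t\rangle=|u|^2$. By
symmetry of $\overline g$, and Lemma \ref{grad} with $a=z$, $y=0$,
$v=du$, the right hand side of (\ref{sca}) is $d\,(z-\Phi(z,0))\bullet
u$. Hence $\alpha\equiv(z\bullet u)/|u|^2$ mod $I^2$. In particular
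$\alpha\in I\subseteq D_2$. By KL, $\overline t(\delta)=\delta
u+\delta^2r$ for some vector $r$, so
$$proj_t(z)\equiv\frac{z\bullet u}{|u|^2}\,u\quad\mbox{mod }I^2 .$$
By (\ref{rule}), $g(x,proj_t(z))=(z\bullet u)^2/|u|^2$. Thus
$z\sim_Lx$ means that
$$(z\bullet u)^2=|u|^2|z|^2/n\quad\mbox{for all proper }u.$$
The cases $u=e_i$ and $u=e_i+e_j$ ($i\neq j$) give the equations of
$D_L(n)$. Conversely, multiply those equations by $u_iu_j$ and sum.

\begin{prop} For each $s\in R$, there is a homogeneous quadratic map
$Q_s:R^n\to R^n$ such that, for all $z\sim_2x$, the affine combination
$z_s$ exists uniquely and equals $sz+Q_s(z)$.
\label{aff}\end{prop}

{\bf Proof.} By Lemma \ref{grad} and KL, a point $y$ with $y\sim_20$,
$y\sim_2z$ is critical for (\ref{crit}) if and only if
\begin{equation}
y=sz-(1-s)\Phi(0,y)-s\,\Phi(z,y).
\label{fix}\end{equation}
Let $\Phi_2$ be the part of $\Phi$ of degree 2, and put
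\begin{equation}
Q_s(z)=-(1-s)\Phi_2(0,sz)-s\,\Phi_2(z,sz).
\label{Q}\end{equation}
If $y\equiv sz$ mod $I^2$, then $y\sim_20$ and $y\sim_2z$, and the
right hand side of (\ref{fix}) equals $sz+Q_s(z)$, because $I^3=0$. So
$sz+Q_s(z)$ is a solution, and it is the only one congruent to $sz$
mod $I^2$.

It remains to see that every solution $y\sim_20$ is congruent to $sz$
mod $I^2$. This is Nakayama's argument. The ideal $J$ generated by the
coordinates of $y$ and $z$ is nilpotent, and (\ref{fix}) gives
$y\equiv sz$ mod $J^2$. So $J=I+J^2$. Iterating, $J=I+J^k$ for all
$k\geq 2$, and hence $J=I$.

\begin{thm}[Kock] Let $x$ be a point of an $n$-dimensional Riemannian
manifold. Then ${\cal M}_L(x)$ is stable under mirror image in $x$,
and for each $f:{\cal M}_L(x)\to R$, exactly one $L\in R$ satisfies
$$f(z)+f(z')-2f(x)=L\cdot g(x,z)\quad\mbox{for all }z\sim_Lx .$$
\label{main}\end{thm}

One puts $\Delta f(x):=nL$, and calls $f$ {\em harmonic} at $x$ if
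this is $0$.

\medskip

{\bf Proof.} The ideal defining $D_L(n)$ is homogeneous. It consists
of nothing in degrees 0 and 1, of the quadratic forms of trace zero in
degree 2, and of everything in higher degrees. So the quotient algebra
has basis $1,Z_1,\ldots,Z_n,|Z|^2$, and by KL, every function on
$D_L(n)$ can be written
\begin{equation}
f(z)=f(0)+b\bullet z+c\,|z|^2
\label{form}\end{equation}
with unique $b\in R^n$ and $c\in R$. This gives uniqueness of $L$.

Let $z\in D_L(n)$. By Proposition \ref{aff}, $z'=-z+Q_{-1}(z)$, so
$z'_iz'_j=z_iz_j$ by (\ref{rule}). Therefore $z'\in D_L(n)$ and
$|z'|^2=|z|^2$, and (\ref{form}) gives
$$f(z)+f(z')-2f(0)=b\bullet Q_{-1}(z)+2c\,|z|^2 .$$
This is a quadratic form $\sum q_{ij}z_iz_j$, with coefficients
independent of $z$. On $D_L(n)$, it equals $(\frac1n\sum
q_{ii})\,|z|^2$, which is a constant times $g(x,z)$.

\section{Harmonic functions}
The value of $Q_s$ played no role above. We compute it now, in order
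to compare $\Delta$ with the classical operator. Let
$$\Gamma^k_{ij}=\frac12\big(\partial_iG_{jk}+\partial_jG_{ik}-\partial_kG_{ij}\big)(0)$$
be the Christoffel symbols at $x$ in a normalized chart. Let
$\Gamma(z)$ be the vector with coordinates
$\sum_{ij}\Gamma^k_{ij}z_iz_j$. (For affine combinations of second
order neighbours with respect to a general symmetric connection, see
B\'ar \cite{Bar}.)

\begin{lemma} $Q_s(z)=\frac12s(1-s)\,\Gamma(z)$.
\label{chr}\end{lemma}

{\bf Proof.} Put $K(p;u,v)=u^T(D_pG)(0)v$, which is trilinear, and
symmetric in $u,v$. With $w=y-a$, the cubic part of $P(a,y)$ is
$K(a;w,w)+\frac12K(w;w,w)$. Differentiating in $y$,
$$\Phi_2(a,y)\bullet v=K(a;w,v)+C(w),\quad\mbox{where }
C(w)=\frac12K(w;w,v)+\frac14K(v;w,w).$$
Insert this in (\ref{Q}). Since $(1-s)s^2+s(1-s)^2=s(1-s)$, we get
\begin{eqnarray*}
Q_s(z)\bullet v&=&s(1-s)\big(K(z;z,v)-C(z)\big)\\
&=&\frac12s(1-s)\Big(K(z;z,v)-\frac12K(v;z,z)\Big),
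\end{eqnarray*}
and the last bracket is $\Gamma(z)\bullet v$.

\begin{prop} Let $f:{\cal M}_L(x)\to R$. For $z\sim_Lx$ and $s\in R$,
we have $z_s\sim_Lx$ and
\begin{equation}
f(z_s)-(1-s)f(x)-sf(z)=\frac{s^2-s}{2n}\,\Delta f(x)\,g(x,z).
\label{defect}\end{equation}
If $f$ is defined on all of ${\cal M}_2(x)$, then $\Delta f(x)$ is the
value at $x$ of the Laplace-Beltrami operator on $f$.
\label{LB}\end{prop}

{\bf Proof.} By (\ref{rule}), $(z_s)_i(z_s)_j=s^2z_iz_j$, so
$z_s\sim_Lx$. On $D_L(n)$ we have $\Gamma(z)=\gamma\,|z|^2/n$, where
$\gamma_k=\sum_i\Gamma^k_{ii}$. By (\ref{form}) and Lemma \ref{chr},
the left hand side of (\ref{defect}) is therefore
$$\frac{s^2-s}{2n}\,(2nc-b\bullet\gamma)\,|z|^2 .$$
The case $s=-1$ shows that $\Delta f(x)=2nc-b\bullet\gamma$, and
(\ref{defect}) follows.

If $f$ is defined on $D_2(n)$, restricting its Taylor expansion to
$D_L(n)$ gives $b_k=\partial_kf(0)$ and $2nc=\sum_i\partial_i^2f(0)$.
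Thus
$$\Delta f(x)=\sum_i\Big(\partial_i^2f(0)-\sum_k\Gamma^k_{ii}\,\partial_kf(0)\Big),$$
which is the classical formula at a point where $G={\bf 1}$.

\begin{coroll}[\cite{Laplace}, Proposition 8] A function is harmonic
at $x$ if and only if it preserves all affine combinations of $x$ and
$z$, for all $z\sim_Lx$.
\end{coroll}

{\bf Proof.} If $\Delta f(x)=0$, apply (\ref{defect}). For the
converse, take $s=-1$ and use the uniqueness in Theorem \ref{main}.

\section{Conformal maps}
A diffeomorphism $\phi:(M,g)\to(N,h)$ is {\em conformal} at $x$ if,
for some $k>0$, we have $h(\phi(x),\phi(z))=k\,g(x,z)$ for all
$z\sim_2x$. Kock's matrix argument for the next result now works in
arbitrary normalized charts.

\begin{thm}[\cite{Laplace}, Theorem 2] The diffeomorphism $\phi$ is
conformal at $x$ if and only if $\phi({\cal M}_L(x))\subseteq{\cal
M}_L(\phi(x))$.
\end{thm}

{\bf Proof.} Take normalized charts at $x$ and $\phi(x)$, and let $A$
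be the Jacobian matrix at $0$. For $z\in D_2(n)$ we have
$\phi(z)\equiv Az$ mod $I^2$, so by (\ref{rule}),
$$\phi(z)\phi(z)^T=Azz^TA^T\quad\mbox{and}\quad|\phi(z)|^2=|Az|^2.$$
By the second equation and KL, conformality means that $A^TA$ is a
scalar matrix; the scalar is then positive, $A$ being invertible. For
$z\in D_L(n)$, the first equation reads
$\phi(z)\phi(z)^T=\frac1n|z|^2AA^T$. By the uniqueness in
(\ref{form}), $\phi$ therefore maps $D_L(n)$ into itself exactly when
$AA^T$ is a scalar matrix. For invertible $A$, the two conditions are
equivalent.

\medskip

{\bf Remark.} Symmetry of $\sim_L$ was conjectured in \cite{Laplace},
and stated without proof as Proposition 9 of \cite{Harmonic}. It too
follows without parallel transport. In any chart, let $w=z-x\in
D_2(n)$ and $G(x)=B^TB$. Proposition \ref{DL}, applied to the
normalized coordinates $Bw$, says that $z\sim_Lx$ if and only if
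$$n\,ww^TG(x)=g(x,z)\,{\bf 1}.$$
Interchanging $x$ and $z$ changes this equation only by terms of
degree $\geq3$ in $w$, and these are zero.

\end{document}
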